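\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Ss}{\mathcal{S}^{\ast}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Sums and translates of singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every vector in $\R^2$ is the sum of two totally irrational, very singular vectors. Such decompositions were known in dimension at least three. More generally, for $n\ge 2$ any $n$ translates of the set of totally irrational, very singular vectors in $\R^n$ meet in a set of positive Hausdorff dimension. The number $n$ is best possible. For $k\le n$ we further prove that almost all $k$-tuples of translates of the set of singular vectors meet in Hausdorff dimension exactly $n-kn/(n+1)$. The constructions use pencils of rational hyperplanes and Minkowski's Second Convex Body Theorem.
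\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: singular vectors, sumsets, uniform exponent, Hausdorff dimension \\
Math Subject Classification 2020: 11J13, 11J83, 11H06}

\section{Sumsets of singular vectors}

Let $n\ge 2$ and let $|\cdot|$ be the Euclidean norm. For $\xi\in\R^n$ and $X\ge 1$ put
\[
\psi_\xi(X)=\min\{|a\cdot\xi+b| : a\in\Z^n,\ 0<|a|\le X,\ b\in\Z\}.
\]
Dirichlet's Theorem gives $\psi_\xi(X)\ll X^{-n}$. The vector $\xi$ is \emph{singular} if $X^n\psi_\xi(X)\to 0$. Its uniform exponent $\wo(\xi)$ is the supremum of all $w$ with $X^w\psi_\xi(X)\to 0$, and $\xi$ is \emph{very singular} if $\wo(\xi)>n$. It is \emph{totally irrational} if it lies in no rational affine hyperplane.

\begin{definition}
Let $\Sg\subseteq\R^n$ be the set of singular vectors and $\Ss$ the set of its totally irrational elements. For $w>n$ let $\Ss(w)=\{\xi\in\Ss:\wo(\xi)\ge w\}$.
\end{definition}

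The existence of totally irrational singular vectors goes back to Khintchine~\cite{khint}. Cheung~\cite{cheung} for $n=2$, and Cheung and Chevallier~\cite{cc} in general, proved that $\Sg$ has Hausdorff dimension $n^2/(n+1)$.

Erd\H{o}s~\cite{erdos} showed that every real number is a sum of two Liouville numbers. The analogous identity $\Sg+\Sg=\R^n$ is trivial, since $\Sg$ contains all rational hyperplanes, so the interesting question concerns $\Ss$. Schleischitz~\cite[\S~3.1]{inhom} proved that for $n\ge 5$ almost every vector is a sum of two totally irrational, very singular vectors. He posed the problem of finding the largest uniform exponent for which the sumset is all of $\R^n$. The strongest known result is~\cite[Theorem~1.12]{kmww}.

\begin{theorem}[Kleinbock, Moshchevitin, Warren, Weiss] \label{KMWW}
Let $n\ge 3$ and let $f$ be positive and non-increasing. Then every vector in $\R^n$ is a sum of two totally irrational vectors $\xi$ that satisfy $\psi_\xi(X)\le f(X)$ for all large $X$.
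\end{theorem}

Neither result covers the plane, where Dirichlet's exponent is the only lower bound given in~\cite{inhom}. As $\Ss=-\Ss$, the identity $\Ss+\Ss=\R^n$ says that any two translates of $\Ss$ meet. We therefore consider the following problem.

\begin{problem} \label{p1}
Is every vector in $\R^2$ a sum of two totally irrational singular vectors? Can they be chosen very singular? For general $n$, what is the largest $k$ such that any $k$ translates of the set of totally irrational, very singular vectors have a common point?
\end{problem}

\section{On Problem~\ref{p1}}

\subsection{Main new results}

We solve Problem~\ref{p1}. The first two questions have a positive answer, and the answer to the third is $k=n$. We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension. The words ``almost all'' refer to Lebesgue measure.

\begin{theorem} \label{A}
For every $n\ge 2$ there are $w>n$ and $\delta>0$ such that for all $z_1,\ldots,z_n\in\R^n$ and every non-empty open set $V\subseteq\R^n$ we have
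\[
\dim_H\Big(V\cap\bigcap_{i=1}^{n}\big(z_i+\Ss(w)\big)\Big)\ge\delta.
\]
\end{theorem}

The number of translates cannot be increased. Unlike in Theorem~\ref{KMWW}, the exponent cannot be taken arbitrarily large either.

\begin{theorem} \label{B}
Let $n\ge 2$.
\begin{itemize}
\item[(i)] For almost all $(z_1,\ldots,z_{n+1})$ there is no $x\in\R^n$ such that all $x-z_i$ are totally irrational and very singular.
\item[(ii)] If $W$ is large enough in terms of $n$, then $\bigcap_{i=1}^{n}(z_i+\Ss(W))$ is empty for almost all $(z_1,\ldots,z_n)$.
\end{itemize}
\end{theorem}

The planar threshold $\mathcal{T}_2^{\ast}$ of~\cite{inhom} is defined with the uniform exponent of simultaneous approximation. By Jarn\'ik's identity~\cite{jarnik}, that exponent equals $1-1/\wo(\xi)$ for totally irrational $\xi\in\R^2$. Hence $\mathcal{T}_2^{\ast}$ is the supremum of $1/2$ and of all numbers $1-1/w$ with $\Ss(w)+\Ss(w)=\R^2$.

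\begin{corollary} \label{cor}
Let $n=2$. There is $w>2$ with $\Ss(w)+\Ss(w)=\R^2$, whereas $\Ss(3)+\Ss(3)$ is a null set. In particular
\[
\Ss+\Ss=\R^2,\qquad \frac12<\mathcal{T}_2^{\ast}\le\frac23.
\]
\end{corollary}

For typical translates we can find the exact size of the intersection.

\begin{theorem} \label{C}
Let $n\ge 2$ and $1\le k\le n$. For almost all $(z_1,\ldots,z_k)$ we have
\begin{equation} \label{eq:dim}
\dim_H\bigcap_{i=1}^{k}(z_i+\Ss)=\dim_H\bigcap_{i=1}^{k}(z_i+\Sg)=n-\frac{kn}{n+1}.
\end{equation}
For almost all translates, both intersections have dimension $0$ if $k=n+1$, and are empty if $k\ge n+2$.
\end{theorem}

Here the empty set has dimension $0$. The case $k=1$ of \eqref{eq:dim} is the theorem of Cheung and Chevallier. Our proof of the lower bound does not use it.

The constants $w-n$ and $\delta$ in Theorem~\ref{A} are effective but very small, and we do not determine $\mathcal{T}_2^{\ast}$. We also leave open the borderline case for singular vectors without a prescribed rate.

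\begin{problem}
Do any $n+1$ translates of $\Ss$ meet? Does the lower bound in \eqref{eq:dim} hold for all translates?
\end{problem}

\subsection{On the method}

Khintchine's construction, on which~\cite{kmww} is based, moves a point along rational hyperplanes and exchanges them one at a time. It yields arbitrary rates of approximation, so by Theorem~\ref{B}(ii) it cannot handle $n$ translates. The geometric reason is that $n$ hyperplanes in general share only a point, which leaves no room to move. We create room by keeping their normal vectors nearly dependent, and we show that this near dependence can be restored after it has been used.

The lattices in \S~\ref{lat} are the counterparts for hyperplanes of the Farey lattices of~\cite{cheung, cc}. In \S~\ref{low} we renew forms close to the coordinate directions in cyclic order. Such a cyclic scheme, with exact coordinate directions, appears in~\cite{best}. We also follow~\cite[\S\S~4.2, 5]{best} in combining the results of~\cite{dfsu} with inequalities for products and fibers.

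\section{Preliminary results}

Implied constants depend on $n$ only.

\subsection{Known metric results}

We quote the following from~\cite[Theorems~3.1, 3.6, 3.8 \& 4.9]{dfsu}. For the last claim see also~\cite{bcc}.

\begin{theorem}[Das, Fishman, Simmons, Urba\'nski] \label{DFSU}
We have
\[
\dim_P\Sg=\frac{n^2}{n+1},\qquad \dim_P\Ss(w)\le\max\Big\{n-1,\ n-2+\frac{n+2}{w+1}\Big\}\quad (w>n).
\]
Moreover $\dim_H\Ss(W)<n-1$ for all large $W$. For $n=2$ this holds with $W=3$.
\end{theorem}

The next lemma collects~\cite[Theorem~3]{tricot} and a standard consequence of~\cite[Theorem~7.7]{mattila}.

\begin{lemma} \label{fib}
For subsets $E,F$ of Euclidean spaces we have $\dim_H(E\times F)\le\dim_HE+\dim_PF$. If $\pi$ is a linear map onto $\R^d$, then for almost all $y\in\R^d$ we have
\[
\dim_H(E\cap\pi^{-1}(y))\le\max\{0,\dim_HE-d\}.
\]
If $\dim_HE<d$, then almost all of these fibers are empty.
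\end{lemma}

\subsection{Forms along a hyperplane} \label{lat}

Fix $z\in\R^n$. A \emph{$z$-form} is a function
\[
P(x)=a\cdot(x-z)+b,\qquad (a,b)\in\Z^{n+1}.
\]
Its gradient is $\nabla P=a$ and its \emph{height} is $h(P)=|a|$. It is \emph{primitive} if $(a,b)$ is a primitive vector. Dividing a non-zero form by the greatest common divisor of its coefficients gives its \emph{primitive part}.

Until the end of this section, all forms are $z$-forms and $P$ is primitive of height $h>0$. Let $\Pi=\{P=0\}$ and $\nu=\nabla P/h$. For a form $Q$, let $\nabla_\Pi Q$ be the orthogonal projection of $\nabla Q$ to $\nu^\perp$. If $Q\notin\Z P$, then
\begin{equation} \label{eq:int}
|\nabla_\Pi Q|\ge 1/h,\qquad\text{or}\qquad \nabla_\Pi Q=0\ \text{ and }\ |Q|\ge 1/h\ \text{ on }\Pi.
\end{equation}
Indeed, $h|\nabla_\Pi Q|$ is the norm of the integer vector $\nabla P\wedge\nabla Q$. If it vanishes, take a non-zero coordinate $\alpha$ of $\nabla P$ and the corresponding coordinate $\alpha'$ of $\nabla Q$. Then $\alpha Q-\alpha'P$ is a non-zero integer constant.

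For $x\in\Pi$ and $\rho>0$ put
\[
\Vert Q\Vert_{x,\rho}=|Q(x)|/\rho+|\nabla_\Pi Q|.
\]
This is positive for $Q\notin\Z P$.

\begin{lemma} \label{mink}
Let $x\in\Pi$, let $u\in\nu^\perp$ be a unit vector and $A\ge 1$. Let $\rho,Y>0$ satisfy $h\rho Y^n=1$. Then there is a form $Q\notin\Z P$ with one of the following properties:
\begin{itemize}
\item[(a)] $\Vert Q\Vert_{x,\rho}\le Y/A$;
\item[(b)] $\Vert Q\Vert_{x,\rho}\ll A^{n-1}Y$ and $\Vert Q\Vert_{x,\rho}\ll|u\cdot\nabla Q|$.
\end{itemize}
In case (b), $Q$ vanishes at a point $x+su$ with $|s|\ll\rho$.
\end{lemma}

\begin{proof}
The vectors $(Q(x),\nabla Q)$ form a lattice of covolume $1$ in $\R^{n+1}$, in which $(0,\nabla P)$ is primitive. Projecting along this vector and rescaling, we see that the vectors $(Q(x)/\rho,\nabla_\Pi Q)$ form a lattice of covolume $(h\rho)^{-1}=Y^n$ in $\R\times\nu^\perp$.

Let $v_1,\ldots,v_n$ realize its successive minima. Minkowski's Second Convex Body Theorem gives $\prod|v_i|\ll Y^n\le|\det(v_1,\ldots,v_n)|$. If (a) has no solution, then all $|v_i|\gg Y/A$, and hence all $|v_i|\ll A^{n-1}Y$. The unit vectors $v_i/|v_i|$ have determinant $\gg 1$ in absolute value. So one of them has a component of size $\gg 1$ in the direction $(0,u)$, which gives (b). The last claim follows from $|Q(x)|\ll\rho|u\cdot\nabla Q|$.
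\end{proof}

\subsection{Pencils} \label{pen}

Let $Q\notin\Z P$. The forms in $Q+\Z P$ have gradients $\nabla_\Pi Q+\lambda\nu$, where $\lambda$ runs through a progression of difference $h$. We call these $\lambda$ \emph{admissible} and write $Q_\lambda$ for the corresponding form.

Let $c\in\Pi$ and let $v$ be a unit vector with $\phi:=v\cdot\nu>0$. Put $\beta=v\cdot\nabla_\Pi Q$. On the line $c+\R v$ we have
\[
P(c+sv)=sh\phi,\qquad Q_\lambda(c+sv)=Q(c)+s(\beta+\lambda\phi).
\]
Thus if $\beta+\lambda\phi\ne 0$, then $Q_\lambda$ vanishes at $c+s(\lambda)v$, where
\begin{equation} \label{eq:root}
s(\lambda)=-\frac{Q(c)}{\beta+\lambda\phi}.
\end{equation}

\section{Proof of Theorem~\ref{A}}

\subsection{Outline}

We keep one $z_i$-form for each $i$ and follow their common zero. A form may be replaced by a new one if the old form is much smaller at the new common zero than Dirichlet's bound for the new height.

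In \S~\ref{use} we show that many replacements are possible when the zero set of one form makes a small angle with the line on which the others vanish. In \S~\ref{moves} we choose among them so that a second translate acquires an unusually good approximation. By \S~\ref{make}, such an approximation produces a new small angle. The quality of the new angle does not depend on that of the old one, so the process can be repeated. Since the $z_i$ are arbitrary, we must also treat a degenerate case, in which a form almost vanishes on the whole line.

\subsection{Configurations}

Fix $z_1,\ldots,z_n$. A \emph{configuration} is a tuple $\PP=(P_1,\ldots,P_n)$, where $P_i$ is a primitive $z_i$-form and the gradients are linearly independent. Its \emph{center} $c$ is the common zero of the $P_i$. Put $\Pi_i=\{P_i=0\}$. The $i$-th \emph{axis} is the line $\ell_i=\bigcap_{l\ne i}\Pi_l$. The $i$-th \emph{angle} is
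\[
\phi_i=|v\cdot\nabla P_i|/h(P_i),
\]
where $v$ is a unit vector parallel to $\ell_i$. Equivalently, $\phi_i$ is the distance from $\nabla P_i/h(P_i)$ to the span of the other gradients. The data of a configuration $\PP'$ carry a prime.

Suppose all heights are at most $H$. The vector product of the gradients $\nabla P_l$, $l\ne i$, is an integer vector $U$ parallel to $\ell_i$. Since $U\cdot\nabla P_i$ is a non-zero integer, we get
\begin{equation} \label{eq:U}
1\le|U|\le H^{n-1},\qquad \phi_i\ge H^{-n}.
\end{equation}

Below, $C\ge n$ is a sufficiently large integer that depends on $n$ only. For $0<\kappa\le 1$ we put $\kappa'=\kappa/(2n^2+2)$. The integer $H$ is always large in terms of $n$ and $\kappa$.

\begin{definition}
A configuration $\PP'$ is an \emph{$(H,\kappa)$-successor} of $\PP$ if $|c'-c|\le H^{-n-3}$ and the following holds. For every $i$ there is a chain $P_i=R_0,R_1,\ldots,R_t=P_i'$, $t\ge 0$, of non-constant $z_i$-forms of height at most $H^C$ with
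\begin{equation} \label{eq:link}
|R_{s-1}(c')|\le H^{-\kappa}h(R_s)^{-n},\qquad 1\le s\le t.
\end{equation}
\end{definition}

Whenever we put a new form into a configuration, we mean its primitive part. This does not affect the center or the angles, and it preserves \eqref{eq:link}.

\subsection{Making an angle small} \label{make}

\begin{lemma} \label{boost}
Let $\PP$ be a configuration and $i$ an index with $h(P_i)\le H$. Let $R$ be a $z_i$-form with $y:=|\nabla_{\Pi_i}R|>0$ and
\begin{equation} \label{eq:deep}
h(P_i)\,|R(c)|\,y^{n-1}\le H^{-4n-3}.
\end{equation}
Then by changing at most $P_i$ we can obtain a configuration $\PP'$ with
\[
\phi_i'\le\frac2H,\qquad h(P_i')\le 3H^4y,\qquad |c'-c|\le\frac{H|R(c)|}{y},\qquad |P_i(c')|\le H^{-1}h(P_i')^{-n}.
\]
\end{lemma}

No bound on the heights of the other forms is required here.

\begin{proof}
By \eqref{eq:int} we have $y\ge 1/H$. If $\phi_i\le 1/H$, take $\PP'=\PP$. Otherwise apply \S~\ref{pen} on the axis $\ell_i$ to $P=P_i$ and $Q=H^3R$. Put $y_1=H^3y\ge H^2$.

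The slopes $\beta+\lambda\phi_i$ form a progression of difference at most $H\le y_1/H$. So one of them lies in $[y_1/H,2y_1/H]$. As $|\beta|\le y_1$, the corresponding $\lambda$ satisfies $|\lambda|\le 2Hy_1$, and thus $y_1\le h(Q_\lambda)\le 3Hy_1$. Replace $P_i$ by $Q_\lambda$. The first two claims are then clear, and the third follows from \eqref{eq:root}. Finally \eqref{eq:deep} gives
\[
|P_i(c')|\,h(P_i')^n\le h(P_i)\frac{H|R(c)|}{y}(3H^4y)^n\le 3^nH^{-2}. \qedhere
\]
\end{proof}

\subsection{Using a small angle} \label{use}

Here and in \S~\ref{moves} we assume that
\begin{equation} \label{eq:hyp}
\text{all heights in $\PP$ are at most $H$, and}\quad \phi_j\le H^{-\kappa}.
\end{equation}
Write $P,h,\Pi,\phi$ for $P_j,h(P_j),\Pi_j,\phi_j$. A unit vector along $\ell_j$ is $v=\phi\nu+\sqrt{1-\phi^2}\,u$, with a unit vector $u\in\nu^\perp$. Put
\[
N=8n^2,\qquad Y=H^N,\qquad A=H^{2\kappa'},
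\]
so that $A^n\le H$ and $\phi\le A^{-n^2-1}$. Let $Q$ be given by Lemma~\ref{mink} at the point $c$, with $\rho=Y^{-n}/h$. We use the notation of \S~\ref{pen} and choose the sign of $Q$ so that $\beta\ge 0$.

Set $\Lambda=Y$ in case (a), and $\Lambda=A^nY$ in case (b). Then $H^N\le\Lambda\le H^{N+1}$. We regard \eqref{eq:root} as a function of real $\lambda\in[\Lambda,2\Lambda]$, and let $s_0=|s(\Lambda)|$ be its largest absolute value. We claim that
\begin{equation} \label{eq:gain}
|\nabla_\Pi Q|\ll\Lambda/A,\qquad h\phi s_0\ll\Lambda^{-n}/A.
\end{equation}
The left estimate is immediate in both cases. In case (a) we have
\[
h\phi s_0\le h|Q(c)|/\Lambda\le h\rho/A=\Lambda^{-n}/A.
\]
In case (b) we have $s_0\le|Q(c)|/\beta\ll\rho$, and hence
\[
h\phi s_0\ll\phi Y^{-n}=\phi A^{n^2}\Lambda^{-n}\le\Lambda^{-n}/A.
\]
This proves \eqref{eq:gain}. After subtracting a multiple of $P$ we may assume $h(Q)\le\Lambda$. Put
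\[
K=H^{N+n+2},\qquad D=K^{4n},\qquad M=n+7n^2(N+n+2).
\]

\emph{The regular case}: $|Q(c)|\ge H^{-M}$. Let $r=s_0\Lambda\phi/(\beta+\Lambda\phi)$. Since $\beta\ll\Lambda$, we get from \eqref{eq:U} and \eqref{eq:gain} that
\begin{equation} \label{eq:r}
H^{-M-N-1}\ll s_0\ll H^{n-nN},\qquad H^{-n}s_0\ll r\le s_0.
\end{equation}
On $[\Lambda,2\Lambda]$ the function $s$ is monotonic and $|ds/d\lambda|\asymp r/\Lambda$. So the points $c+s(\lambda)v$ fill a segment $I\subseteq\ell_j$ of length $\asymp r$. Consecutive admissible $\lambda$ give points at distance $\asymp rh/\Lambda$.

For admissible $\lambda\in[\Lambda,2\Lambda]$, let $\PP_\lambda$ be obtained from $\PP$ by replacing $P_j$ with $Q_\lambda$. It is a configuration with center $c+s(\lambda)v$, and $\lambda\le h(Q_\lambda)\le 3\Lambda$. Its $j$-th angle is at most $\beta/\lambda+\phi\ll 1/A$. By \eqref{eq:gain},
\begin{equation} \label{eq:old}
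|P_j(x)|\le h\phi s_0\ll A^{-1}h(Q_\lambda)^{-n},\qquad x\in I.
\end{equation}

\emph{The degenerate case}: $|Q(c)|<H^{-M}$. Take $U$ parallel to $\ell_j$ as in \eqref{eq:U}. Let $Q^\ast$ be the primitive part of the non-zero $z_j$-form $(U\cdot\nabla P)Q-(U\cdot\nabla Q)P$. Then
\begin{equation} \label{eq:star}
v\cdot\nabla Q^\ast=0,\qquad 0<h(Q^\ast)\le K,\qquad |Q^\ast(c)|\le H^{n-M}=K^{-7n^2}.
\end{equation}
The height is positive because a non-zero constant form has absolute value at least $1$.

\subsection{The two steps of the construction} \label{moves}

The first step provides many choices but weakens the angle.

\begin{proposition} \label{branch}
Assume \eqref{eq:hyp}. Then $\PP$ has $H+1$ different $(H,\kappa')$-successors in which only $P_j$ is changed and $\phi_j'\le H^{-\kappa'}$. Their centers lie on $\ell_j$ at mutual distances at least $H^{-C}$.
\end{proposition}

\begin{proof}
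In the regular case, take $\PP_\lambda$ for $H+1$ admissible $\lambda\in[\Lambda,2\Lambda]$. As $A=H^{2\kappa'}$, the claims follow from \eqref{eq:r}, \eqref{eq:old} and the remarks between them.

In the degenerate case, replace $P_j$ by $DP_j-t$ for $t=1,\ldots,H+1$. The angle does not change, and the new center is $c'=c+t(Dh\phi)^{-1}v$. These points lie within $2H^{n+1}/D$ of $c$ and are at least $(DH)^{-1}$ apart. We have $h(P_j')\le K^{5n}$, and \eqref{eq:star} gives
\[
|P_j(c')|=t/D\le H^{-1}K^{-n},\qquad |Q^\ast(c')|=|Q^\ast(c)|\le H^{-1}K^{-5n^2}.
\]
So the chain $P_j,Q^\ast,P_j'$ satisfies \eqref{eq:link}.
\end{proof}

The second step restores the angle. The vector $g$ will serve to avoid rational hyperplanes.

\begin{proposition} \label{restore}
Assume \eqref{eq:hyp} and let $g\ne 0$ be orthogonal to $\ell_j$. Then there are an $(H,\kappa')$-successor $\PP'$ of $\PP$ and an index $i$ such that $\phi_i'\le 2/H$ and $g$ is not orthogonal to $\ell_i'$.
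\end{proposition}

\begin{proof}
\emph{The regular case.} The vector $g$ is a linear combination of the $\nabla P_l$, $l\ne j$. Choose $i\ne j$ such that the coefficient of $\nabla P_i$ is non-zero. We will first possibly change $P_j$, and then possibly $P_i$. The resulting axis $\ell_i'$ is orthogonal to $\nabla P_l$ for $l\ne i,j$, but not to $\nabla P_i$. Hence it is not orthogonal to $g$.

Let $x$ be the midpoint of $I$, and recall that $\ell_j\subseteq\Pi_i$. Put $\rho_1=r/H$ and define $Y_1$ by $h(P_i)\rho_1Y_1^n=1$. Apply Lemma~\ref{mink} to $P_i$ at $x$, with the direction $v$ and with $H^8,\rho_1,Y_1$ in place of $A,\rho,Y$. Call the resulting $z_i$-form $R$, and put $y=|\nabla_{\Pi_i}R|$. By \eqref{eq:r}, the number $y$ is bounded by a power of $H$ whose exponent depends on $n$ only.

Case 1: $R$ satisfies (a). Since $|x-c|\le s_0\ll H^{n+1}\rho_1$, we have
\[
y\le H^{-8}Y_1,\qquad |R(c)|\ll H^{n-7}\rho_1Y_1.
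\]
Thus $h(P_i)|R(c)|y^{n-1}\ll H^{1-7n}$. As $7n-1>4n+3$, this implies \eqref{eq:deep}. Moreover $\rho_1Y_1\le\rho_1^{1/2}$, so \eqref{eq:r} gives $|R(c)|\le H^{-n-5}$. By \eqref{eq:int} we infer $y\ge 1/H$. Lemma~\ref{boost} therefore applies to $\PP$. It moves the center by at most $H^2|R(c)|\le H^{-n-3}$ and yields the required successor.

Case 2: $R$ satisfies (b). Then $y>0$, and $R$ has a zero on $\ell_j$ within $O(r/H)$ of $x$. This zero lies in $I$. Choose an admissible $\lambda\in[\Lambda,2\Lambda]$ such that the center $c''$ of $\PP_\lambda$ is within $O(rh/\Lambda)$ of it. Then $|R(c'')|\ll yrH^{1-N}$, and therefore
\[
h(P_i)|R(c'')|y^{n-1}\ll H^{2-N}h(P_i)\rho_1y^n\ll H^{2-N+8n(n-1)}=H^{2-8n}.
\]
As $8n-2>4n+3$, Lemma~\ref{boost} applies to $\PP_\lambda$. It gives a configuration $\PP'$ with $\phi_i'\le 2/H$ and $|c'-c''|\ll rH^{2-N}$, in which \eqref{eq:link} holds for the index $i$. By \eqref{eq:U} and \eqref{eq:r} we have $|c'-c''|\le\phi s_0$. Hence $|c'-c|\le 2s_0\le H^{-n-3}$ and $|P_j(c')|\le 2h\phi s_0$. By \eqref{eq:old}, condition \eqref{eq:link} holds for the index $j$ as well.

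\emph{The degenerate case.} Put $b_j=\nabla Q^\ast$, and $b_m=\nabla P_m$ for $m\ne j$. The $b_m$ with $m\ne j$ form a basis of $v^\perp$, and $0\ne b_j\in v^\perp$. So for some $l\ne j$, the $b_m$ with $m\ne l$ also form a basis of $v^\perp$. Express $g$ in this basis and choose $i\ne l$ such that the coefficient of $b_i$ is non-zero.

Replace $P_j$ by $Q^\ast$. Replace $P_l$ by a $z_l$-form with gradient $D(H^nb_i+U)$ and with absolute value at most $1$ at $c$. Since $U\notin v^\perp$, this gives a configuration $\PP'$. Its heights are at most $K^{5n}$, and
\[
\phi_i'\le\frac{|U|}{H^n|b_i|}\le\frac1H.
\]
The axis $\ell_i'$ is orthogonal to $b_m$ for $m\ne i,l$, but not to $b_i$. Hence it is not orthogonal to $g$.

The vectors $b_m$, $m\ne l$, and $H^nb_i+U$ are the rows of a non-singular integer matrix, and their norms are at most $K^2$. Their scalar products with $c'-c$ have absolute value at most $1/D$. Cramer's rule gives $|c'-c|\ll K^{2n}/D=K^{-2n}$. Thus $|c'-c|\le H^{-n-3}$ and $|P_j(c')|\le H^{-1}K^{-n}$.

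Finally write $\nabla P_l=\sum_{m\ne l}\mu_mb_m$. Again by Cramer's rule, $|\mu_j|\le K^{2n}$. So by \eqref{eq:star},
\[
|P_l(c')|=|\nabla P_l\cdot(c'-c)|=|\mu_j|\,|Q^\ast(c)|\le H^{-1}K^{-5n^2}.
\]
This proves \eqref{eq:link} for both changed indices.
\end{proof}

In both proofs, the exponents that bound the heights and the distances between centers do not involve $\kappa$. So $C$ can indeed be fixed in terms of $n$ alone.

\subsection{Completion of the proof}

Put
\[
\kappa_0=\frac1{2C},\qquad \kappa_1=\frac{\kappa_0'}{C},\qquad w=n+\frac{\kappa_1'}{C},\qquad \delta=C^{-3}.
\]
Let $e_1,\ldots,e_n$ be the standard basis, let $x_0\in V$, and let $T$ be a large integer. Choose $z_i$-forms with the respective gradients
\[
T^2e_1,\quad T^3e_1+T^2e_2,\quad T^2e_3,\ \ldots,\ T^2e_n
\]
and with absolute value at most $1$ at $x_0$. They give a configuration with center $x_0+O(1/T)$, with heights at most $H_0:=T^4$, and with $\phi_2\le 1/T\le H_0^{-\kappa_0}$.

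Let $H_{m+1}=H_m^C$. We build a tree of configurations with this root. Each configuration of level $m$ has heights at most $H_m$ and a marked index. The marked angle is at most $H_m^{-\kappa_0}$ for even $m$, and at most $H_m^{-\kappa_1}$ for odd $m$. At even levels we apply Proposition~\ref{branch}, keep the mark, and retain $H_m$ of the $H_m+1$ successors. At odd levels we apply Proposition~\ref{restore} and mark the index $i$. The choice of $\kappa_0$ and $\kappa_1$ preserves the stated bounds.

To a configuration of level $m$ attach the closed ball of radius $2H_m^{-n-3}$ about its center. These balls are nested along the tree, and they lie in $V$ if $T$ is large. Let $\mathcal{K}$ be their limit set.

\emph{Total irrationality.} There are countably many $F$ that are a non-constant $z_i$-form for some $i$. Reserve for each such $F$ its own three levels $m,m+1,m+2$, with $m$ even and $H_m\ge h(F)$.

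Suppose that $\nabla F$ is not orthogonal to the marked axis of a configuration of level $m$. By \eqref{eq:U}, the slope of $F$ on this axis is at least $H_m^{-n}$ in absolute value. So the values of $F$ at the centers of the successors differ by at least $H_{m+1}^{-2}$. On the ball of a successor, $F$ differs from its central value by at most $2H_{m+1}^{-n-2}$. Hence at most one of these balls meets $\{F=0\}$, and we discard it.

If instead $\nabla F$ is orthogonal to the marked axis, we use $g=\nabla F$ at level $m+1$. The same argument then applies at level $m+2$. All remaining choices are arbitrary. Thus $x-z_i$ is totally irrational for all $x\in\mathcal{K}$ and all $i$.

\emph{The exponent.} Fix $x\in\mathcal{K}$ and $i$. Concatenate the chains of $z_i$-forms along the branch that leads to $x$. If $R,R'$ are consecutive forms from the step $m\to m+1$, then both have height at most $H_{m+1}$, and \eqref{eq:link} gives
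\[
|R(x)|\le H_m^{-\kappa_1'}h(R')^{-n}+2H_{m+1}^{-n-2}\le 3h(R')^{-w}.
\]
The $i$-th form of level $m$ takes at $x$ a non-zero value of size at most $2H_m^{-n-2}$. So the heights in the sequence are unbounded. For large $X$, let $R'$ be the first form of height greater than $X$. Its predecessor shows that $\psi_{x-z_i}(X)\le 3X^{-w}$. Hence $x-z_i\in\Ss(w)$.

\emph{The dimension.} Distribute a unit mass evenly over the tree. For even $m$, the balls of level $m+1$ have mass at most $1/H_m$ and are at least $(2H_{m+1})^{-1}$ apart. So a set of diameter $d$, where $(2H_{m+3})^{-1}\le d<(2H_{m+1})^{-1}$, has mass at most $1/H_m\le(2d)^{\delta}$. The mass distribution principle gives $\dim_H\mathcal{K}\ge\delta$. This proves Theorem~\ref{A}.

\section{Proof of Theorems~\ref{B},~\ref{C} and Corollary~\ref{cor}: Upper bounds} \label{up}

Let $E_1,\ldots,E_k\subseteq\R^n$. The set $\bigcap(z_i+E_i)$ is similar to the fiber of $E_1\times\cdots\times E_k$ over $(z_2-z_1,\ldots,z_k-z_1)$ under the map $(y_1,\ldots,y_k)\mapsto(y_1-y_2,\ldots,y_1-y_k)$. Put
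\[
\Delta=\dim_HE_1+\sum_{i=2}^{k}\dim_PE_i-n(k-1).
\]
By Lemma~\ref{fib}, for almost all translates the intersection has dimension at most $\max\{0,\Delta\}$, and it is empty if $\Delta<0$. We now insert the values from Theorem~\ref{DFSU}.

For $w>n$ we have $\dim_P\Ss(w)<n^2/(n+1)$. So $k=n+1$ and $E_i=\Ss(w)$ give $\Delta<0$. Letting $w\to n$ along a sequence proves Theorem~\ref{B}(i). For $k=n$ and $E_i=\Ss(W)$ with large $W$, we get $\Delta<(n-1)+(n-1)^2-n(n-1)=0$. This proves Theorem~\ref{B}(ii), and for $n=2$ we may take $W=3$. Corollary~\ref{cor} follows from this and Theorem~\ref{A}, since $z\in\Ss(w)+\Ss(w)$ exactly when $\Ss(w)$ meets $z+\Ss(w)$.

Taking all $E_i=\Sg$ gives $\Delta\le n-kn/(n+1)$. This yields the upper bound in \eqref{eq:dim} and the claims of Theorem~\ref{C} for $k>n$. If one $E_i$ is replaced by the union of all rational hyperplanes, this bound for $\Delta$ drops by $1/(n+1)$. Hence it suffices to prove the lower bound in \eqref{eq:dim} for $\Sg$.

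\section{Proof of Theorem~\ref{C}: Lower bounds} \label{low}

\subsection{Outline}

Let $1\le k\le n$ and $E=\R^k\times\{0\}\subseteq\R^n$. We show that for almost all $\mathbf{z}=(z_1,\ldots,z_k)$,
\begin{equation} \label{eq:slice}
\dim_H\Big(E\cap\bigcap_{i=1}^{k}(z_i+\Sg)\Big)\ge\frac{k}{n+1}.
\end{equation}
Translate all $z_i$ by a common vector and apply Fubini's Theorem. It follows that for almost all $\mathbf{z}$ the same bound holds on almost all translates of $E$. Lemma~\ref{fib} then gives the lower bound $n-k+k/(n+1)=n-kn/(n+1)$.

Small angles are not needed here. Moving $z_i$ parallel to the current hyperplane does not change the center, and for most such moves a suitable pencil is available.

\subsection{Most points of a hyperplane admit a pencil}

We return to the setting of \S~\ref{lat}. Call $x\in\Pi$ \emph{$(\rho,B)$-good} if there is a form $Q$ with $Q(x)\ne 0$ and
\begin{equation} \label{eq:good}
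\rho|\nabla_\Pi Q|\le|Q(x)|\le\rho Y/B,\qquad\text{where } h\rho Y^n=1.
\end{equation}

\begin{lemma} \label{por}
Let $p=(n^2+1)(n+1)$ and let $B$ be an integer that is large in terms of $n$. In any $(n-1)$-dimensional cube of side $d$ in $\Pi$, all points outside a set of relative measure at most $e^{-B}$ are $(\rho,B)$-good for some $\rho\in[d\exp(-B^p),d]$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small in terms of $n$, and let $A=3B$. Apply Lemma~\ref{mink} at the center of the cube, with scale $\epsilon d$ and any $u$. In case (a), let $x_1$ be the center and $\rho=\epsilon d$. In case (b), let $x_1$ be the zero given by the lemma and $\rho=\epsilon^2A^{-n^2}d$. In both cases $x_1$ is within $d/4$ of the center, and
\[
\Vert Q\Vert_{x_1,\rho}\le Y/A,\qquad\text{where } h\rho Y^n=1.
\]
We may assume $Q(x_1)\ge 0$. Let $u_1\in\nu^\perp$ be a unit vector with $u_1\cdot\nabla Q=|\nabla_\Pi Q|$. The ball in $\Pi$ with center $x_1+2\rho u_1$ and radius $\rho$ lies in the cube. On it we have
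\[
0<Q(x_1)+\rho|\nabla_\Pi Q|\le Q\le Q(x_1)+3\rho|\nabla_\Pi Q|\le\rho Y/B.
\]
So all its points are $(\rho,B)$-good.

Put $b=B^{n^2+1}$ and divide the cube into $b^{n-1}$ equal cubes. For large $B$ one of them lies in this ball, and $d/b\le\rho\le d$. Repeat the argument in each of the other cubes. After $b^n$ rounds, the remaining proportion is at most $(1-b^{1-n})^{b^n}\le e^{-B}$. All scales used are at least $db^{-b^n}\ge d\exp(-B^p)$.
\end{proof}

\subsection{A tree depending on the translates}

Put
\[
H_m=\exp(m^{2p+2}),\qquad L_m=\exp(m^{2p}),\qquad J_m=H_m/H_{m-1},\qquad \sigma_m=H_m^{-n-1}.
\]
We write $a\approx b$ if $a/b=J_m^{o(1)}$ as $m\to\infty$, uniformly in all choices below. Then $L_m\approx 1$ and $J_{m-1}\approx J_m$. Let $\eta_m$ be the largest power of $2$ not exceeding $\sigma_mJ_m^{-1/2}$, and put
\[
N_m=\Big\lfloor\frac{H_m}{10L_mH_{m-k}}\Big\rfloor\approx J_m^k.
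\]

Fix a large $m_0$. A \emph{node} of level $m\ge m_0$ consists of a half-open dyadic cube $\Omega\subseteq\R^{nk}$ of side $\eta_m$ and of primitive vectors $(a_i,b_i)\in\Z^{n+1}$, $1\le i\le k$. We require that
\begin{equation} \label{eq:height}
H_l\le|a_i|\le 3L_lH_l,\qquad\text{where } m-k<l\le m,\ \ l\equiv i \pmod{k},
\end{equation}
and that $a_i/|a_i|$ is within $1/(10n)$ of $e_i$.

For any $\mathbf{z}$, the forms $P_i^{\mathbf{z}}(x)=a_i\cdot(x-z_i)+b_i$ then have a unique common zero $c(\mathbf{z})\in E$, which we call the center. It depends on $\mathbf{z}$ with Lipschitz constant $O(1)$. The forms other than $P_i^{\mathbf{z}}$ cut out a line in $E$. On this line, the quantity $\phi$ of \S~\ref{pen} for $P_i^{\mathbf{z}}$ is $\asymp 1$.

Every dyadic cube of side $\eta_{m_0}$ gets one node of level $m_0$, given by $a_i=\lceil H_l\rceil e_i$ and $b_i=1$, with $l$ as in \eqref{eq:height}.

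Now take a node of level $m-1$ with cube $\Omega$. Let $i\equiv m\pmod k$, and put
\[
h=|a_i|,\qquad B=m^2,\qquad d=H_m^{-n}/h.
\]
Then
\begin{equation} \label{eq:scales}
\eta_m\approx\sigma_mJ_m^{-1/2},\qquad d\approx\sigma_mJ_m^k,\qquad \eta_{m-1}\approx\sigma_mJ_m^{n+1/2}.
\end{equation}
Since $k\le n$, we have $d\le\eta_{m-1}$. Call $\mathbf{z}\in\Omega$ \emph{good} if $c(\mathbf{z})$ is $(\rho,B)$-good with respect to $P_i^{\mathbf{z}}$ for some $\rho\in[d/L_m,d]$.

This property depends only on the position of $c(\mathbf{z})-z_i$ in the fixed hyperplane $\{y: a_i\cdot y+b_i=0\}$. Adding a vector $u\perp a_i$ to $z_i$ leaves $c(\mathbf{z})$ unchanged, and so shifts this position by $-u$. Slice $\Omega$ in these $n-1$ directions. Each slice can be covered by cubes of side $d$ with total volume $O(\eta_{m-1}^{n-1})$. By Lemma~\ref{por} and Fubini's Theorem, the dyadic subcubes of side $\eta_m$ that contain no good point make up a proportion $O(e^{-m^2})$ of $\Omega$. Over these subcubes the node has no children.

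In each other subcube $\Omega'$ fix a good point $\mathbf{z}'$, together with $\rho$, $Y$ and $Q$ as in \eqref{eq:good}. Note that $H_m\le Y\le L_mH_m$. Write $P=P_i^{\mathbf{z}'}$ and $c=c(\mathbf{z}')$. Modulo $P$, the form $Q$ is an integer multiple of a form $Q_0$ such that $P,Q_0$ extend to a basis of the lattice of forms. This $Q_0$ also satisfies \eqref{eq:good}. So we may assume that $Q=2^tQ_0$ with an integer $t\ge 0$, and that
\[
\rho Y/B\le|Q(c)|\le 2\rho Y/B,\qquad |\nabla_\Pi Q|\le 2Y/B.
\]

The forms $Q+jP$ with odd $j$ are primitive. At least $Y/(2h)-1\ge N_m$ of them have $\lambda\in[Y,2Y]$. Choose $N_m$ of these. Putting their coefficients in place of $(a_i,b_i)$ defines $N_m$ children with cube $\Omega'$.

The new heights lie in $[Y,3Y]$, which gives \eqref{eq:height}. The direction of $a_i$ changes by $O(m^{-2})$. These changes are summable, so the condition on the directions persists if $m_0$ is large. By \eqref{eq:root}, at $\mathbf{z}'$ the centers of the children are within $O(\rho/B)$ of $c$. Their mutual distances are
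\begin{equation} \label{eq:sep}
\gg\frac{\rho}{B}\cdot\frac hY=\frac{Y^{-n-1}}{B}\approx\sigma_m.
\end{equation}

\subsection{Proof of \eqref{eq:slice}}

For given $\mathbf{z}$, the nodes whose cubes contain $\mathbf{z}$ form a tree. In it, each node of level $m-1$ has either $N_m$ children or none. So its infinite branches form a closed subset of $\prod_{m>m_0}\{1,\ldots,N_m\}$. Let $\theta(\mathbf{z})\in[0,1]$ be the measure of this subset under the uniform product measure.

At step $m$, the average over a cube of side $\eta_{m_0}$ of the surviving mass decreases by $O(e^{-m^2})$. Hence the average of $\theta$ is $1-O(e^{-m_0})$. Thus $\theta>0$ outside a proportion $O(e^{-m_0})$ of each such cube. As $m_0$ is arbitrary, it suffices to prove \eqref{eq:slice} when $\theta(\mathbf{z})>0$.

Fix an infinite branch. By \eqref{eq:scales}, step $m$ moves the center at $\mathbf{z}$ by $O(\eta_{m-1})$. So the centers converge to a point $x\in E$. This point is within $O(\eta_m)$ of the center of level $m$, whether that center is taken at $\mathbf{z}$ or at the point $\mathbf{z}'$ of step $m$. Let $P$ be the form replaced at step $m$ and $P'$ the new one, both taken at $\mathbf{z}$. By \eqref{eq:scales} we have $\eta_m\le\rho/B$, and hence
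\[
|P(x)|\ll h(\rho/B+\eta_m)\ll Y^{-n}/B\ll m^{-2}h(P')^{-n}.
\]
Therefore $X^n\psi_{x-z_i}(X)\ll m^{-2}$ for $h(P)\le X\le h(P')$. For each $i$ these ranges cover all large $X$. So all $x-z_i$ are singular.

Restrict the product measure to the infinite branches and push it forward to their limit points. This gives a measure of total mass $\theta(\mathbf{z})>0$. By \eqref{eq:scales} and \eqref{eq:sep}, branches through different nodes of level $m$ have limits at least $\eta_m$ apart. So a set of diameter $r\in[\eta_{m+1},\eta_m)$ has mass at most
\[
\prod_{l=m_0+1}^{m}N_l^{-1}=H_m^{-k+o(1)}=r^{\frac{k}{n+1}+o(1)},
\]
where we used $\log H_{m+1}\sim\log H_m$. The mass distribution principle gives \eqref{eq:slice}. This proves Theorem~\ref{C}.

\end{document}
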